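# A short proof of Maier's quadratic and cubic hypergeometric transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maier extended Whipple's quadratic and Bailey's two cubic transformations of ${}_3F_2$ to nine families indexed by an integer $k\ge0$. We prove all nine, with his explicit polynomials, using no hypergeometric summation or transformation formula beyond the binomial series. One divided difference in the two lower parameters raises $k$ by one, and the same divided difference proves the classical case $k=0$. The three companion families then follow by differentiation.

## 1. Known results and what is new

The first of Maier's formulas [12] is
$$
{}_3F_2\!\left[\begin{matrix}\frac a2,\ \frac{a+1}2,\ 1-k+a-b-c\\ 1+a-b,\ 1+a-c\end{matrix};\frac{-4x}{(1-x)^2}\right]
=(1-x)^a\sum_{n\ge0}\frac{(a)_n(b)_n(c)_n\,x^n}{n!\,(1+a-b)_n(1+a-c)_n}\;
{}_3F_2\!\left[\begin{matrix}-n,\ n+a,\ -k\\ b,\ c\end{matrix};1\right].
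$$
It has two cubic analogues. Each of the three also has a ${}_4F_3$ generalization and a "companion". These nine identities are Theorems 3.1–3.9 of [12].

For $k=0$ the transformations are due to Whipple [16] and Bailey [2], and the companions are in [3, 6]. The quadratic case $k=1$ is due to Niblett [14], and its ${}_4F_3$ version to Wang and Rathie [15]. Later papers apply Maier's formulas [4, 11], extend a special case in another direction [13], or simplify the related Miller–Paris transformations [9, 10].

The only earlier proof of the full result known to me is Maier's. For the first six identities he uses Bailey's double-series lemma to express each Taylor coefficient as a terminating series. He then transforms that series by the Sheppard–Andersen ${}_3F_2(1)$ transformation or by Whipple's ${}_4F_3(1)$ transformation, treating even and odd coefficients separately in the second cubic case. For $k=0$ this is the standard proof by the Pfaff–Saalschütz sum [1, §3.1; 5, §12.1]. For the last three identities he starts from the known companions and argues by induction, omitting the calculation as "much algebraic labor".

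**What is new is the proof.**

1. The first six identities are obtained as $k$-fold divided differences of the classical ones. The argument and the prefactor stay fixed, so one calculation covers all three cases. In the ${}_3F_2$ case the operator fixes the left side and acts on certain terms on the right by $T_i\mapsto T_i-T_{i+1}$. Maier's explicit polynomials then come from the binomial theorem.
2. The same lemma proves the classical identities. Bailey's lemma, the two unit-argument transformations, the Pfaff–Saalschütz sum and the parity distinction are all avoided.
3. For the companions we keep Maier's induction and give the whole calculation, which takes a few lines.

Our operator is of Wilson divided-difference type. The use of such operators to prove series identities goes back to Kalnins and Miller [8] and Ismail [7]. Finishing a contiguity argument by sending a parameter to infinity is Gauss's device [1, §2.2]. Relation (9) below is due to Gessel and Stanton [6]. No result from these sources is assumed.

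## 2. The theorem

For every integer $r$ put $(z)_r=\Gamma(z+r)/\Gamma(z)$. Fix an integer $k\ge0$ and one column of the following table, in which
$$D'=1+A+B-D,\qquad E'=1+A+B-E.$$
The quantities $A,B,C,D',E'$ may depend on the summation index $n$.

| | I (quadratic) | II (first cubic) | III (second cubic) |
|---|---|---|---|
| $l,\ m$ | $1,\ 1$ | $1,\ 2$ | $2,\ 1$ |
| $y,\ \mu$ | $x,\ 1$ | $4x,\ 8$ | $\frac x4,\ \frac18$ |
| $t$ | $\frac{-4x}{(1-x)^2}$ | $\frac{-27x}{(1-4x)^3}$ | $\frac{27x^2}{(4-x)^3}$ |
| $A,\ B$ | $-n,\ n+a$ | $-n,\ \frac{n+a}2$ | $-\frac n2,\ \frac{1-n}2$ |
| $C$ | $1-k+a-b-c$ | $\frac{n+a+1}2$ | $n+a$ |
| $\alpha(s)$ | $\frac s2,\ \frac{s+1}2,\ C$ | $\frac s3,\ \frac{s+1}3,\ \frac{s+2}3$ | as in II |
| $D,\ E$ | $1+a-b,\ 1+a-c$ | $\frac34+\frac{k+a+b}2,\ \frac34+\frac{k+a-b}2$ | as in II |
| $\beta_1,\ \beta_2$ | $b,\ c$ | $\frac12-k-b,\ \frac12-k+b$ | $D-k-\frac12,\ E-k-\frac12$ |
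| $\gamma_1,\ \gamma_2$ | $D,\ E$ | $D,\ E$ | $2D-1,\ 2E-1$ |
| $N(n)$ | $1$ | $\frac{4^k(D')_k(E')_k}{(\frac12+b)_k(\frac12-b)_k}$ | $\frac{(D')_k(E')_k}{(\frac32-D)_k(\frac32-E)_k}$ |

Put $p=l+m$ and $\kappa=p^p/(l^lm^m)$. In all three cases $t=\kappa(-y)^l/(1-y)^p$ and $\mu x=my/l$. Finally, let
$$w_n=\frac{(a)_n(\beta_1)_n(\beta_2)_n}{n!\,(\gamma_1)_n(\gamma_2)_n}.$$

**Theorem** (Maier [12, Theorems 3.1–3.9]). *The following hold near $x=0$ whenever both sides are defined.*

**(a)** *We have*
$$
{}_4F_3\!\left[\begin{matrix}\alpha(a),\ d+k\\ D,\ E,\ d\end{matrix};t\right]=(1-y)^a\sum_{n\ge0}w_nQ_k(n)x^n,
\qquad
Q_k(n)=N(n)\,{}_4F_3\!\left[\begin{matrix}A,\ B,\ -k,\ d-C\\ D',\ E',\ d\end{matrix};1\right].
$$
*The same holds for $d=\infty$, that is, with all parameters containing $d$ deleted.*

**(b)** *We have*
$$
{}_3F_2\!\left[\begin{matrix}\alpha(a+2k+1)\\ D,\ E\end{matrix};t\right]=\frac{(1-y)^{a+2k+1}}{(1+\mu x)^{2k+1}}\sum_{n\ge0}w_nP_k(n)x^n,
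$$
*where $P_0(n)=1+pn/(la)$ and, for $k\ge1$,*
$$
\begin{aligned}
l(a+2k)\,a\beta_1\beta_2\,P_k(n)={}&(pn+la+2lk)(n+a)(n+\beta_1)(n+\beta_2)\,P^+(n)\\
&+\mu\,(pn+la-2mk)\,n(n+\gamma_1-1)(n+\gamma_2-1)\,P^+(n-1).
\end{aligned}\tag{1}
$$
*Here $P^+$ is $P_{k-1}$ with $a$ increased by $1$, and in case I also $b$ and $c$.*

**(c)** *$Q_k$ and $P_k$ are polynomials in $n$ with value $1$ at $n=0$. For generic parameters, $\deg P_k=4k+1$ and $\deg Q_k=2k$, except that $\deg Q_k=3k$ in cases II and III with $d$ finite. In case I, $Q_k(n)$ and $P_k(n)/(1+2n/a)$ are polynomials in $n(n+a)$.*

A polynomial with value $1$ at $0$ and roots $-\xi_1,-\xi_2,\dots$ equals $\prod_\nu(1+\xi_\nu)_n/(\xi_\nu)_n$. So the sums over $n$ are Maier's series ${}_{3+2k}F_{2+2k}$, ${}_{3+3k}F_{2+3k}$ and ${}_{4+4k}F_{3+4k}$.

Part (a) is his Theorems 3.1–3.3 for $d=\infty$ and his Theorems 3.4–3.6 for finite $d$. Part (b) is his Theorems 3.7–3.9, with $P_k$ in place of his $\mathbf Q_k$. In case I he writes (1) in terms of $P_k(n)/(1+2n/a)$.

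All the series converge near $x=0$, and their Taylor coefficients are rational in the parameters. We may therefore work with formal power series and generic parameters. The case $d=\infty$ follows by letting $d\to\infty$ in each coefficient.

## 3. Proof of (a)

### 3.1. A common form for the three cases

Put
$$g(D)=\frac{\Gamma(D)\,\Gamma(D-A-B)}{\Gamma(D-A)\,\Gamma(D-B)}.$$
Using $A=-n$ in cases I and II, and the duplication formula for $\Gamma$ in case III, we get
$$
g(D)=(-1)^n\frac{(D')_n}{(D)_n}\quad\text{(I, II)},\qquad\qquad
g(D)=2^n\frac{(D-\frac12)_n}{(2D-1)_n}\quad\text{(III)}.
$$
Thus $g$ is a rational function of $D$ with $g(\infty)=1$. Maier's normalizing factors combine as
$$w_nN(n)\,x^n=\frac{(a)_n}{n!}\,g(D)g(E)\,y^n.\tag{2}$$

In case I this holds because $D'=b$ and $E'=c$.

In case III it holds because
$$\frac{(D')_k}{(\frac32-D)_k}=\frac{(\beta_1+n)_k}{(\beta_1)_k}=\frac{(D-\frac12)_n}{(\beta_1)_n},$$
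and likewise for $E$.

In case II put $r=n-k$ and $v=D'+k=\frac12(\frac12-b-r)$, so that $E'+k=\frac12-r-v$. Since $(\frac12-k\mp b)_n=(-1)^k(\frac12\pm b)_k(\frac12\mp b)_r$, equation (2) reduces to
$$4^r(v)_r(\tfrac12-r-v)_r=(\tfrac12+b)_r(\tfrac12-b)_r .$$
Both sides equal $(-1)^r(2v)_{2r}$, by duplication and the rule $(z)_r=(-1)^r(1-r-z)_r$, which are valid for all integers $r$.

Now fix $a$, and in case I also $C$, and **regard $D$ and $E$ as independent variables**. The number $A+B+C$ does not depend on $n$. The parameters in the table are exactly the points of the line
$$\Lambda_k:\qquad D+E=A+B+C+1+k.$$
Write $\alpha(a)=(\alpha_1,\alpha_2,\alpha_3)$, and define
$$
U_j=\frac1{(D)_j(E)_j},\qquad
T_i=\frac{(A)_i(B)_i}{(D')_i(E')_i}\,g(D)g(E),\qquad
c_{k,i}=\frac{(-k)_i(d-C)_i}{i!\,(d)_i},
$$
$$
L_k=(1-y)^{-a}\sum_{j\ge0}\frac{(\alpha_1)_j(\alpha_2)_j(\alpha_3)_j(d+k)_j}{j!\,(d)_j}\,U_j\,t^j,
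\qquad
R_k=\sum_{n\ge0}\frac{(a)_n}{n!}\,y^n\sum_{i=0}^kc_{k,i}T_i .
$$
These series depend on $D,E$ only through $U_j$ and $T_i$. By (2), part (a) says that
$$L_k=R_k\quad\text{on }\Lambda_k.\tag{3}$$

### 3.2. The divided difference

For a constant $z$ define
$$
(\nabla_zf)(D,E)=\frac{(z+1-E)(D-1)\,f(D-1,E)-(z+1-D)(E-1)\,f(D,E-1)}{D-E},
$$
and let $\nabla_z$ act on power series coefficientwise. If $f$ vanishes on $\Lambda_{k-1}$, then $\nabla_zf$ vanishes on $\Lambda_k$.

**Lemma.** *On $\Lambda_k$,*
$$\nabla_zU_j=(z+j)\,U_j,\qquad \nabla_zT_i=(z+i)\,T_i-(z+i+1-k-C)\,T_{i+1}.\tag{4}$$

*Proof.* Suppose that $f=h(D)h(E)$ and $(D-1)h(D-1)=\rho(D)h(D)$. By definition, $\nabla_zf=\tilde\rho(z+1)f$, where $\tilde\rho$ is the linear function that agrees with $\rho$ at $D$ and $E$.

For $h(D)=1/(D)_j$ we have $\rho(X)=X-1+j$, which is already linear. This gives the first formula.

For $h(D)=g(D)/(D')_i$, put $\omega=1+A+B+i$. The functional equation of $\Gamma$ gives
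$$\rho(X)=\frac{(X-A-1)(X-B-1)}{X-\omega}=X-1+i-\frac{(A+i)(B+i)}{\omega-X}.$$
Hence, as one sees by putting $X=D$ and $X=E$,
$$\tilde\rho(X)=X-1+i-(X+\omega-D-E)\,\frac{(A+i)(B+i)}{(\omega-D)(\omega-E)}.$$
Multiplication by the last fraction turns $T_i$ into $T_{i+1}$. On $\Lambda_k$ we have $\omega-D-E=i-k-C$. Setting $X=z+1$ gives the second formula. ∎

### 3.3. From $k-1$ to $k$

Let $k\ge1$ and $z=d+k-1$. The first formula in (4) gives $\nabla_zL_{k-1}=zL_k$.

By the second formula, on $\Lambda_k$ the coefficient of $T_i$ in $\nabla_z\sum_ic_{k-1,i}T_i$ is
$$
(z+i)\,c_{k-1,i}-(d-C+i-1)\,c_{k-1,i-1}
=\frac{(z+i)(k-i)+i(d+i-1)}{k}\,c_{k,i}=z\,c_{k,i},
$$
where $c_{k-1,-1}=0$. Therefore
$$L_k-R_k=z^{-1}\,\nabla_z(L_{k-1}-R_{k-1})\quad\text{on }\Lambda_k.\tag{5}$$
So (3) for $k-1$ implies (3) for $k$.

### 3.4. The case $k=0$

This case consists of the classical transformations of Whipple and Bailey, so a reader who grants them has finished the proof of (a). We now derive them from the Lemma with $z=0$.

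Let a star denote the substitution
$$(a,\,n,\,D,\,E)\mapsto(a+p,\ n-l,\ D+1,\ E+1),$$
together with $C\mapsto C+1$ in case I. It increases each of $\alpha_1,\alpha_2,\alpha_3,A,B,C$ by $1$. It therefore carries $\Lambda_1$ to the line $\Lambda_0$ of the new parameters. It also turns $g(D)$ into $-Dg(D)/D'$, so that $T_1=AB\,T_0^*/(DE)$ for $n\ge l$.

Put $\eta=C$ in case I and $\eta=\frac14$ otherwise. The table shows that
$$\kappa\,\alpha_1\alpha_2\alpha_3=\eta\,(a)_p,\qquad ABC=\eta\,(-n)_l\,(n+a)_m.$$
Since $\nabla_0U_j=jU_j$, shifting $j$ by $1$ gives
$$\nabla_0L_0=\frac{\eta\,(a)_p}{DE}\,(-y)^l\,L_0^*.\tag{6}$$
On $\Lambda_1$ we have $\nabla_0T_0=CT_1$, which vanishes for $n<l$. Since $(a)_n(n+a)_m=(a)_p(a+p)_{n-l}$, it follows that on $\Lambda_1$
$$
\nabla_0R_0=\sum_{n\ge l}\frac{(a)_n}{n!}\,\frac{ABC}{DE}\,T_0^*\,y^n
=\frac{\eta\,(a)_p}{DE}\,(-y)^l\,R_0^*.\tag{7}
$$

Let $Z_n(D,E)$ be the coefficient of $y^n$ in $L_0-R_0$. It is a rational function, because only the terms with $j\le n$ contribute. Suppose that every $Z_\nu$ with $\nu<n$ vanishes on $\Lambda_0$, for all values of the parameters. For $n=0$ this assumes nothing.

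As $l\ge1$, equations (6) and (7) give $\nabla_0Z_n=0$ on $\Lambda_1$. By the definition of $\nabla_0$, this says that
$$Z_n(D-1,E)=Z_n(D,E-1)\quad\text{on }\Lambda_1 .$$
Thus the restriction of $Z_n$ to $\Lambda_0$ is a rational function of $D$ with period $1$, and so is constant.

Let $D\to\infty$ along $\Lambda_0$. Then $U_j\to0$ for $j\ge1$ and $T_0\to1$. Hence $L_0$ and $R_0$ both tend coefficientwise to
$$(1-y)^{-a}=\sum_{n\ge0}\frac{(a)_n}{n!}\,y^n,$$
and the constant is $0$. By induction on $n$, (3) holds for $k=0$. By (5) it holds for all $k$, which proves (a). ∎

## 4. Proof of (b)

Put $u=1+\mu x=1+my/l$ and $\delta=x\,\frac{d}{dx}=y\,\frac{d}{dy}$. With $D,E$ fixed, and in case I also $C$, let
$$
G_s=(1-y)^{-s}\,{}_3F_2\!\left[\begin{matrix}\alpha(s)\\ D,\ E\end{matrix};t\right]
=\sum_{j\ge0}e_j\,(s)_{pj}\,y^{lj}(1-y)^{-s-pj},\tag{8}
$$
where the constants $e_j$ do not depend on $s$. The operator $ls+p\delta$ multiplies the $j$th term of (8) by
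$$ls+plj+\frac{p(s+pj)\,y}{1-y}=\frac{l\,(s+pj)\,u}{1-y}.$$
Since $(s)_{pj}(s+pj)=s\,(s+1)_{pj}$, we obtain
$$(ls+p\delta)\,G_s=ls\,u\,G_{s+1}.\tag{9}$$

Part (b) says that $H:=u^{2k+1}G_{a+2k+1}$ equals $\sum_nw_nP_k(n)x^n$. For $k=0$, part (a) gives $G_a=\sum_nw_nx^n$, and the claim is (9) with $s=a$.

Let $k\ge1$ and $s=a+2k$. Let a superscript $+$ denote the substitution $(a,k)\mapsto(a+1,k-1)$, together with $(b,c)\mapsto(b+1,c+1)$ in case I. It fixes $D,E,\gamma_1,\gamma_2$, and in case I also $C$. It increases $\beta_1,\beta_2$ by $1$. Hence $H^+=u^{2k-1}G_s$, and (9) gives
$$
ls\,H=u^{2k}(ls+p\delta)\bigl(u^{1-2k}H^+\bigr)
=(ls+p\delta)H^++\mu x\,(ls+p\delta+p-2pk)H^+ .
$$
By induction, $H^+=\sum_nw_n^+P^+(n)x^n$. So, with $w_{-1}^+=0$, the coefficient of $x^n$ in $ls\,H$ is
$$(pn+la+2lk)\,w_n^+P^+(n)+\mu\,(pn+la-2mk)\,w_{n-1}^+P^+(n-1).$$
By (1) this equals $ls\,w_nP_k(n)$, because
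$$
\frac{w_n^+}{w_n}=\frac{(n+a)(n+\beta_1)(n+\beta_2)}{a\beta_1\beta_2},\qquad
\frac{w_{n-1}^+}{w_n}=\frac{n(n+\gamma_1-1)(n+\gamma_2-1)}{a\beta_1\beta_2}.
$$
This proves (b). ∎

## 5. Proof of (c)

Setting $x=0$ in (a) and (b) gives $Q_k(0)=P_k(0)=1$.

In case I,
$$(A)_i(B)_i=\prod_{r=0}^{i-1}\bigl(r(r+a)-n(n+a)\bigr),$$
and no other factor in $Q_k$ depends on $n$. So $Q_k$ is a polynomial of degree $k$ in $n(n+a)$.

In cases II and III, $Q_k$ is a nonzero constant times the polynomial
$$\sum_{i=0}^kc_{k,i}\,(A)_i(B)_i\,(D'+i)_{k-i}(E'+i)_{k-i}.$$
For finite $d$, the $i$th term has degree $2k+i$ in $n$, so the sum has degree $3k$. For $d=\infty$ we have $c_{k,i}=(-1)^i\binom ki$, and every term has degree $2k$. By the binomial theorem, the coefficient of $n^{2k}$ is the $k$th power of the coefficient of $n^2$ in $D'E'-AB$. The latter is $\frac34$ in both cases, so the degree is $2k$.

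The right side of (1) has degree $4+\deg P^+$, since its leading coefficient is $p(1+\mu)$ times that of $P^+$. Hence $\deg P_k=4k+1$.

Finally, in case I we claim that $P_k(-n-a)=-P_k(n)$. This is clear for $k=0$. If $P^+(-n-a-1)=-P^+(n)$, then $n\mapsto-n-a$ turns each summand on the right of (1) into minus the other, so the claim follows by induction. Thus $P_k$ is odd in $n+\frac a2$. It is therefore $1+2n/a$ times a polynomial of degree $2k$ in $n(n+a)$. ∎
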